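\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\naf}{\mathtt{not}\ }
\newcommand{\EDB}{\mathit{EDB}}
\newcommand{\DMS}{\mathtt{DMS}}

\title{Disjunctive ASP with Functions:\\
A Direct Proof that Finitely Recursive Queries Are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Function symbols make reasoning with stable models undecidable. Alviano,
Faber and Leone proved that brave and cautious reasoning are nevertheless
decidable for finitely recursive queries over disjunctive programs with
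stratified negation. Their proof uses a magic-set rewriting, unfounded sets
and finitely ground programs. We prove the same theorem in about a page,
using only the definitions and Zorn's lemma. The main step extends a stable
model of the relevant rules to the whole program: make all irrelevant atoms
true, then delete as many of them as possible, level by level. The
correctness of the magic-set method follows as a corollary.
\end{abstract}

\noindent\textbf{Keywords:} answer set programming, function symbols,
stratified negation, decidability

\section{Introduction}

In Answer Set Programming (ASP), a problem is described by a logic program
and its solutions are read off the stable models~\cite{GL91}. Function
symbols let such programs speak about numbers, lists and trees. They also
make the ground program infinite and reasoning highly undecidable
(see~\cite{GCH24} for a recent account), so one looks for restrictions under
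which queries can still be answered.

One such restriction asks that only finitely many ground atoms be relevant
to the query, which is then called \emph{finitely recursive}. The main
theorem of Alviano, Faber and Leone~\cite[Theorem~4.4]{AFL10} is that these
queries are decidable over disjunctive programs with stratified negation.
They rewrite the program with magic sets, use unfounded sets to show that
the answer is preserved, prove that the result is finitely ground, and apply
the decidability theorem of~\cite{CCIL08}.

We work directly with the ground rules relevant to the query, as
Bonatti~\cite{Bon04} did for normal finitary programs. The difficulty is to
show that the other rules, of which there may be infinitely many, cannot
eliminate a stable model of the relevant ones. We settle this by minimizing
one level at a time, an idea taken from perfect models~\cite{Prz88}. Keeping
all higher levels true during the minimization lets the whole construction
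take place among classical models of the original program.
Section~\ref{sec:related} compares this with earlier arguments.

The paper provides the following.
\begin{itemize}
\item[$\blacktriangleright$]
A self-contained proof of the decidability theorem, under the hypotheses
of~\cite{AFL10} and for both modes of reasoning
(Sections~\ref{sec:equiv} and~\ref{sec:dec}). It consists of three short
lemmas and quotes no theorem of logic programming.
\item[$\blacktriangleright$]
An evaluation method, contained in that proof, which produces a finite
ground program suitable for any disjunctive ASP solver.
\item[$\blacktriangleright$]
As a by-product, a short proof that the rewriting of~\cite{AFL10} preserves
answers and is finitely ground (Section~\ref{sec:magic}).
\end{itemize}

\section{Preliminaries}

We fix notation and recall the notions of~\cite{AFL10} that occur in the
theorem.

\subsection{ASP Syntax and Semantics}

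Terms are built from variables and function symbols, constants being the
function symbols of arity $0$. A \emph{program} $\p$ is a finite set of
\emph{rules} $r$ of the form
\[
 h_1\vee\dots\vee h_m \leftarrow
 b_1,\dots,b_i,\ \naf c_1,\dots,\naf c_j
 \qquad (m\ge 1,\ \ i,j\ge 0).
\]
The atoms $h$, $b$ and $c$ form the head $H(r)$, the positive body $B^+(r)$
and the negative body $B^-(r)$, respectively. Heads are nonempty, and no
safety condition is imposed on variables.

Each predicate in the head of a rule \emph{depends} on each predicate in its
body, and does so \emph{negatively} on those in the negative body. A program
is \emph{stratified} when no negative dependency lies on a cycle of
dependencies.

Let $U_\p$ and $B_\p$ be the sets of ground terms and ground atoms over the
symbols of $\p$. Throughout, $G$ is the set of all instances of rules of
$\p$ over $U_\p$. For $J,M\subseteq B_\p$, the set $J$ is a model of the
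\emph{reduct} $G^M$ if every $r\in G$ satisfies
\begin{equation}\label{eq:reduct}
 B^+(r)\subseteq J \ \text{ and }\ B^-(r)\cap M=\emptyset
 \quad\Longrightarrow\quad H(r)\cap J\neq\emptyset .
\end{equation}
The set $M$ is a \emph{model} of $G$ if it is a model of $G^M$, and a
\emph{stable model} if it is a $\subseteq$-minimal model of $G^M$. These
definitions apply to any set of ground rules. We write $\SM(G)$, or
$\SM(\p)$, for the set of stable models of $G$.

A \emph{query} is a ground atom $\Q\in B_\p$.\footnote{As in~\cite{AFL10},
the function symbols of $\Q$ are assumed to occur in $\p$. If its predicate
does not occur, add the rule $\Q\leftarrow\Q$, which changes no stable
model.} It is \emph{bravely} entailed by $\p$ if it lies in some stable
model, and \emph{cautiously} entailed if it lies in all of them.

\subsection{Finitely Recursive Queries}

The set $R$ of atoms \emph{relevant} to $\Q$ is the least set that contains
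$\Q$ and contains all atoms of each rule of $G$ whose head meets it. The
query is \emph{finitely recursive} on $\p$ if $R$ is finite. The
\emph{relevant subprogram} is
\[
 G_R=\{\,r\in G \mid H(r)\cap R\neq\emptyset\,\}.
\]
A rule of $G_R$ has all its atoms in $R$, and any other rule has its whole
head outside $R$. The first of these facts gives
\begin{equation}\label{eq:restrict}
 J \text{ is a model of } G^M
 \quad\Longrightarrow\quad
 J\cap R \text{ is a model of } G_R^{\,M\cap R}.
\end{equation}

\begin{example}\label{ex}
Take the query $p(s(0))$ over the stratified program
\[
\begin{array}{l@{\qquad\quad}l}
 p(0). & a(X)\vee b(X)\leftarrow p(X).\\
 p(s(X))\vee q(X)\leftarrow p(X). & b(X)\leftarrow \naf a(Y).
\end{array}
\]
Here $R=\{p(s(0)),q(0),p(0)\}$, so the query is finitely recursive, although
the query $b(0)$ is not. The relevant subprogram consists of $p(0)$ and
$p(s(0))\vee q(0)\leftarrow p(0)$. It entails $p(s(0))$ bravely but not
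cautiously, and by Theorem~\ref{thm:equiv} so does the whole program.
\end{example}

\section{Query Equivalence Result}\label{sec:equiv}

In this section we show that passing from $G$ to $G_R$ is sound and
complete. The set $R$ need not be finite here. We begin with soundness.

\begin{lemma}\label{lem:sound}
If $\p$ is stratified and $N\in\SM(G_R)$, then $N=M\cap R$ for some
$M\in\SM(G)$.
\end{lemma}

\begin{proof}
\emph{Levels.}
Let $n$ be the number of predicates, and let $\ell(p)\in\{1,\dots,n\}$ count
those reachable from $p$ by zero or more dependencies. If $p$ depends on
$q$, then $\ell(q)\le\ell(p)$. For a negative dependency the inequality is
strict, since $p$ is not reachable from $q$. Give \emph{level} $0$ to the
atoms of $R$ and level $\ell(p)$ to every other atom $p(\bar t)$. Let $A_k$
be the set of atoms of level greater than $k$. For $k\ge1$ and $r\in G$:
\begin{itemize}
\item[$(*)$] if $H(r)\cap A_k=\emptyset$, then all levels in $B^+(r)$ are
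at most $k$, and all levels in $B^-(r)$ are less than $k$.
\end{itemize}
Indeed, if $r\in G_R$, all its atoms have level $0$. Otherwise $r$ has a
head predicate $p$ with $\ell(p)\le k$, and the inequalities above apply.

\emph{Construction.}
The set $M_0=N\cup(B_\p\setminus R)$ is a model of $G$: it satisfies $G_R$
because $N$ does, and it contains the head of every other rule. For
$k=1,\dots,n$, let $M_k$ be minimal among the models of $G$ obtained from
$M_{k-1}$ by deleting a (possibly empty) set of atoms of level $k$. Zorn's
lemma provides $M_k$, because the intersection of a nonempty chain of such
models is again one: on the finitely many atoms of any given rule, it agrees
with some member of the chain. Put $M=M_n$. Since step $k$ changes only
level $k$,
\[
 M\cap R=N \qquad\text{and}\qquad M_k=M\cup A_k .
\]

\emph{Stability.}
Suppose that $J\subsetneq M$ is a model of $G^M$, and let $k$ be the least
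level of an atom of $M\setminus J$. By~\eqref{eq:restrict} and the stability
of $N$ we have $J\cap R=N$, so $k\ge1$. The set $I=J\cup A_k$ arises from
$M_k$ by deleting a nonempty set of atoms of level $k$. We contradict the
minimality of $M_k$ by showing that $I$ is a model of $G$.

Let $r\in G$. If $H(r)$ meets $A_k$, then $I$ satisfies $r$. Otherwise,
by~$(*)$, $I$ agrees with $J$ on $B^+(r)$ and with $M$ on $B^-(r)$. So if
the body of $r$ is true in $I$, then~\eqref{eq:reduct} gives a head atom in
$J\subseteq I$.
\end{proof}

Completeness is a special case of the splitting theorem~\cite{LT94}. We
include its short proof.

\begin{lemma}\label{lem:complete}
If $M\in\SM(G)$, then $M\cap R\in\SM(G_R)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:restrict}, $M\cap R$ is a model of $G_R^{\,M\cap R}$. Let
$K\subseteq M\cap R$ be any model of this reduct, and put
$J=K\cup(M\setminus R)\subseteq M$. Condition~\eqref{eq:reduct} holds for
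the rules of $G_R$, since $J\cap R=K$. If its premise holds for another
rule, then the body of that rule is true in $M$. So $M$ contains one of its
head atoms, which lies outside $R$ and hence in $J$. Thus $J$ is a model of
$G^M$, which forces $J=M$ and $K=M\cap R$.
\end{proof}

Since $\Q\in R$, the two lemmas give the following.

\begin{theorem}\label{thm:equiv}
If $\p$ is stratified, then $\SM(G_R)=\{M\cap R\mid M\in\SM(\p)\}$. In
particular, $\p$ bravely (cautiously) entails $\Q$ if and only if $G_R$
does.
\end{theorem}

\section{Decidability Result}\label{sec:dec}

It remains to compute the relevant subprogram.

\begin{lemma}\label{lem:compute}
If $\Q$ is finitely recursive on $\p$, then $G_R$ is finite, and $R$ and
$G_R$ can be computed from $\p$ and $\Q$.
\end{lemma}

\begin{proof}
Given $a\in R$, we list the rules of $G$ having $a$ in the head. For each
$r\in\p$ and $h\in H(r)$, find by matching the substitution $\vartheta$ on
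the variables of $h$ with $h\vartheta=a$, if there is one. The rules sought
are the ground instances of these rules $r\vartheta$. If a variable remains
in $r\vartheta$, then $U_\p$ is finite, since otherwise an atom containing
that variable would have infinitely many instances, all relevant. A finite
$U_\p$ contains only constants. So it suffices to replace any remaining
variables by constants of $\p$ in all possible ways, and the list is finite.

Do this for $\Q$, and then once for each new atom occurring in a listed
rule. Only relevant atoms are met, so the process stops. By the definition
of $R$, the atoms met are then exactly $R$ and the rules listed are exactly
$G_R$.
\end{proof}

The main theorem now follows.

\begin{theorem}[Alviano, Faber and Leone]\label{thm:main}
There is an algorithm which, given a stratified disjunctive program $\p$
with function symbols and a query $\Q$ that is finitely recursive on $\p$,
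decides whether $\p$ bravely entails $\Q$ and whether $\p$ cautiously
entails $\Q$.
\end{theorem}

\begin{proof}
Compute $R$ and $G_R$ by Lemma~\ref{lem:compute}. Find the stable models of
$G_R$ by testing~\eqref{eq:reduct} on its rules for the finitely many pairs
$J\subseteq M\subseteq R$. Check whether $\Q$ lies in some of them and
whether it lies in all. By Theorem~\ref{thm:equiv}, these are the answers
for $\p$.
\end{proof}

\section{Magic-Set Result}\label{sec:magic}

The proof of the main theorem is complete. In this section we recover the
two statements from which it was originally
deduced~\cite[Theorems~3.9 and~4.3]{AFL10}. Following Section~3.2 of that
paper, we assume here that $\p$ has a function symbol of positive arity. We
also make the customary assumption that it has a constant, so that $U_\p$ is
infinite.

A predicate is \emph{EDB} if every rule having it in the head is a ground
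fact, and \emph{IDB} otherwise. The facts for EDB predicates form
$\EDB(\p)$. Let $D$ be the least set of predicates that contains the
predicate of $\Q$ and, with any head predicate of a rule, all IDB predicates
of that rule. For $a=p(\bar t)$, write $a^*$ for the \emph{magic atom}
$\mathit{magic\_p}(\bar t)$, whose predicate is new. The program
$\DMS(\Q,\p)$ of~\cite{AFL10} consists of $\EDB(\p)$, the fact $\Q^*$ and,
for each $r\in\p$ and each $h\in H(r)$ with predicate in $D$:
\begin{itemize}
\item the \emph{magic rules} $b^*\leftarrow h^*$, for the IDB atoms
$b\neq h$ of $r$;
\item the \emph{modified rule} obtained from $r$ by adding $c^*$ to its
positive body for every $c\in H(r)$.
\end{itemize}

A program is \emph{finitely ground} if all its intelligent instantiations
are finite~\cite{CCIL08}. We need only the following feature of their
definition. They start from facts of the program, and each further rule is a
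ground instance, possibly with body literals removed, whose original
positive body atoms all occur in heads of rules produced earlier.

\begin{corollary}
If $\p$ is stratified and $\Q$ is finitely recursive on $\p$, then
$\p'=\DMS(\Q,\p)$ gives the same brave and cautious answers to $\Q$ as $\p$,
and $\p'$ is finitely ground.
\end{corollary}

\begin{proof}
If $\Q$ is an EDB atom, then $\p'$ is ground, and both programs entail $\Q$
exactly when it is a fact of $\p$. Otherwise let
$S=\{a^*\mid a\in R,\ a\text{ is IDB}\}$. As $U_\p$ is infinite, the process
of Lemma~\ref{lem:compute} generates $G_R$ by matching alone. By induction
along that process, $G_R$ uses only function symbols of $\p'$, and each IDB
atom $a\in R$ has its predicate in $D$ and has $a^*$ derivable from $\Q^*$
by magic rules. Conversely, $S$ is closed under the magic rules, by the
definition of $R$. Therefore:
\begin{enumerate}
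\item[(a)] $S$ is the least model of $\Q^*$ and the magic rules;
\item[(b)] the instances of modified rules whose magic atoms all lie in $S$
become exactly the rules of $G_R\setminus\EDB(\p)$ when those atoms are
erased.
\end{enumerate}

By~(a), every model of a reduct of $\p'$ contains $S$. It remains a model
when its other magic atoms are deleted, because modified rules have magic
atoms only in positive bodies. So the magic atoms of any stable model are
exactly $S$. By~(b), and since the EDB facts outside $G_R$ lie outside $R$,
the stable models of $\p'$ are the sets $S\cup\EDB(\p)\cup N$ with
$N\in\SM(G_R)$. Theorem~\ref{thm:equiv} gives the first claim.

By~(a) and induction, an intelligent instantiation of $\p'$ uses only
instances whose magic atoms all lie in $S$. There are finitely many of
these, by~(b) and the finiteness of $S$ and $G_R$. Each has finitely many
sets of body literals to remove, so the instantiation is finite.
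\end{proof}

\section{Related Work}\label{sec:related}

The earlier arguments closest to ours are of two kinds.

1. \emph{Arguments by rewriting.}
Calimeri et al.~\cite{CCIL09} used magic sets to decide finitely recursive
queries over programs without negation, and \cite{AFL10} added stratified
negation. The latter proof introduces killed atoms and magic variants, and
relies on a characterization of stable models by unfounded sets. For the
details of query equivalence it refers to a report on the function-free case
(see~\cite{AFGL12} for a journal treatment of that case). It then needs
component orderings, intelligent instantiation and the decidability theorem
of~\cite{CCIL08}. None of these enters our proof of Theorem~\ref{thm:main}.
Drabent~\cite{Dra12} gave a short correctness proof for magic sets, for
programs with neither disjunction nor negation.

2. \emph{Arguments by relevance and splitting.}
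Bonatti~\cite{Bon04} answered queries on a finite relevant subprogram, and
treated disjunction under an additional condition on heads~\cite{Bon02}. In
the terminology of Lifschitz and Turner~\cite{LT94}, $R$ is a splitting set
and $G_R$ is its bottom. Baselice, Bonatti and Criscuolo~\cite{BBC09} used
sequences of such bottoms to obtain compactness and semidecidability results
for disjunctive finitely recursive programs. Our overall plan belongs to this
line of work.

The second line suggests the shortest other route to Theorem~\ref{thm:main}
that we know, although we have not seen it written out. One applies the
splitting theorem, partially evaluates $G\setminus G_R$ with respect to a
stable model of $G_R$, and shows that the resulting infinite program has a
stable model. For that last step one would quote two theorems of
Przymusinski: locally stratified disjunctive programs have perfect
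models~\cite{Prz88}, and these are stable~\cite{Prz91}. This leaves the main
difficulty inside the quoted theorems. It also requires a further reduction,
because Przymusinski places all head atoms of a rule in one stratum and
\cite{AFL10} does not. In Example~\ref{ex}, the atoms $a(0)$ and $b(0)$
share a head while $b(0)\leftarrow\naf a(0)$ is a ground rule, so no such
stratification exists.

Lemma~\ref{lem:sound} replaces all these steps with one argument. Minimizing
lower levels first is the idea of prioritized circumscription~\cite{Lif85}
and of perfect models, and intersecting a chain is the standard way to
obtain minimal models. The saving comes from starting with all irrelevant
atoms true. Every rule with a head atom above the current level is then
satisfied automatically. Hence the program never has to be divided into
strata or partially evaluated, and head atoms may have different levels.

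\section{Conclusion}

The two hypotheses of the theorem of Alviano, Faber and Leone have separate
roles. Stratification ensures that every stable model of the relevant
subprogram extends to the whole program. Finite recursion ensures that this
subprogram is finite and computable. Both facts have short direct proofs,
and with the restriction property of Lemma~\ref{lem:complete} they give
decidability. Magic sets can then be understood as a way of having a
bottom-up grounder compute the same subprogram.

\end{document}
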